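\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1in]{geometry}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\Gr{{\rm Gr}}
\def\hGr{\widehat{\rm Gr}}
\def\tB{{\tilde B}}
\def\cE{{\mathcal E}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cV{{\mathcal V}}
\newcommand\defn[1]{{\bf #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}

\begin{document}
\title{A Lee--Yang theorem for the dual canonical basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the complex Grassmannian has an open subset, containing the cyclically symmetric point, on which no dual canonical basis element of any degree vanishes. On this set every basis element is the exponential of a homogeneous length function, up to a factor bounded independently of the degree. The zeros of the basis avoid a neighborhood of the whole totally positive part of $\Gr(k,n)$ if and only if $(k-2)(n-k-2)\le 4$. We also obtain maximal zero-free regions in all positroid cells, and in the positive parts of unipotent cells of symmetric Kac--Moody groups.
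\end{abstract}
\maketitle

\section{Introduction}
In the theory of Yang and Lee \cite{YL}, a phase transition occurs when the complex zeros of a sequence of positive polynomials accumulate on the positive real axis. The dual canonical basis $\{H(T)\}$ of the Grassmannian, indexed by rectangular tableaux, is an infinite family of polynomials that are positive on $\Gr(k,n)_{>0}$. In this paper, we study where their complex zeros accumulate, and how fast they grow away from those zeros.

Building on Lusztig's work \cite{LusTP}, Lam \cite{Lam} determined which $H(T)$ vanish at any totally nonnegative point: they are those outside the cyclic Demazure crystal of its positroid. Among the problems he posed, the character of this crystal has since been computed recursively \cite{AGH,CEH}. He also asked about the vanishing of the $H(T)$ at other points, and about the resulting canonical basis matroids \cite[Sections 6.3 and 6.4]{Lam}. The obstacle is that the basis is very hard to write down. It is not closed under squaring \cite{Lec}, and already for three rows its $W$-graph has exponentially large edge weights \cite{GLTV}. Its behavior in large degree has been studied along special rays, notably for $\Gr(4,8)$ in connection with scattering amplitudes \cite{ALS}. For general $(k,n)$ we know of no earlier result excluding that its zeros are dense.

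We call a totally positive point \emph{balanced} if no infinitesimal deformation fixes the cyclic interval Pl\"ucker coordinates and weakly increases every $H(T)$. We show in Theorem \ref{thm:main} that a balanced point has a complex neighborhood on which no $H(T)$ vanishes, and we obtain there an asymptotic formula for all $H(T)$ with uniformly bounded error. The result is sharp, in that zeros accumulate at every boundary point of the balanced set. The point fixed by cyclic rotation is always balanced. We show in Theorem \ref{thm:dichotomy} that all points are balanced when $(k-2)(n-k-2)\le4$, and that in every other case there is a phase transition. Theorem \ref{thm:positroid} treats positroid varieties. All of this is deduced from Theorems \ref{thm:general} and \ref{thm:tamewild}, which apply to the dual canonical basis of any unipotent cell in symmetric Kac--Moody type.

The proof rests on a stabilization property of the structure constants (Corollary \ref{cor:stable}). We derive it from Qin's triangularity \cite{Qin1} and a factorization in the style of Kontsevich and Soibelman \cite{KS}. It parallels the broken line formula for products of theta functions \cite{GHKK}. The stable structure constants define random walks on the index set of the basis. At a balanced point these walks can be steered in any direction, and this gives a Harnack inequality for the values of the basis.

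Our length functions are a version of the canonical pairings proposed by Fock and Goncharov \cite{FG}, and their analyticity is analogous to Kerckhoff's theorem on measured laminations \cite{Ker}. Balance is modeled on Voronoi's eutaxy (see \cite{Bav}), and on Thurston's theorem that a closed hyperbolic surface has no deformation lengthening all its geodesics \cite{Thu}.

\section{Zeros of the dual canonical basis}\label{sec:results}
\subsection{The Grassmannian and its dual canonical basis}
Fix $2\le k\le n-2$. Let $\hGr(k,n)$ be the affine cone over the complex Grassmannian, with coordinate ring $R(k,n)$ and Pl\"ucker coordinates $\Delta_I$. As in \cite{Lam}, the dual canonical basis of $R(k,n)_d$ is written $\{H(T)\mid T\in B(d\omega_k)\}$, where $B(d\omega_k)$ is the set of semistandard tableaux with $k$ rows, $d$ columns and entries at most $n$. Let $NT$ be the tableau obtained by repeating each column of $T$ exactly $N$ times.

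The signed cyclic rotation $\chi$ permutes the $\Delta_I$. It fixes a unique point $X_0\in\Gr(k,n)_{>0}$ \cite{Kar}. The \defn{interval coordinates} are the $n$ coordinates $\Delta_I$ for which $I$ is a cyclic interval. Neighborhoods are always taken in the classical topology.

\subsection{Balanced points}
\begin{definition}
A point $X\in\Gr(k,n)_{>0}$ is \defn{zero-free} if it has a neighborhood in $\Gr(k,n)$ on which no $H(T)$, of any degree, has a zero. It is \defn{balanced} if, at a positive lift of $X$ to $\hGr(k,n)$, there is no nonzero real tangent vector along which the interval coordinates have derivative zero and every $H(T)$ has nonnegative derivative.
\end{definition}

\begin{theorem}\label{thm:main}\
\begin{enumerate}
\item The balanced points form an open subset of $\Gr(k,n)_{>0}$ containing $X_0$.
\item Every balanced point is zero-free. Moreover, there are a neighborhood $V\subset\hGr(k,n)$ of a positive lift, a constant $C$, and holomorphic functions $\ell_T$ on $V$, such that
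$$
|\log H(NT)-N\ell_T|\le C\quad\text{on }V
$$
for all $d$, all $T\in B(d\omega_k)$, and all $N\ge1$.
\item No point of $\Gr(k,n)_{>0}$ on the boundary of the balanced set is zero-free.
\end{enumerate}
\end{theorem}

Thus the balanced set is a union of connected components of the zero-free set. Part (2) should be compared with the Weyl character formula, by which an irreducible character agrees with its highest weight monomial, up to a bounded factor, at a fixed point inside the dominant chamber.

The square $H(T)^2$ is the sum of $H(2T)$ and other basis elements. By (2), the first term always carries a definite share of the value at $X_0$.

\begin{cor}
There is $c>0$, depending only on $(k,n)$, such that $H(2T)\ge c\,H(T)^2$ at $X_0$ for every $T$.
\end{cor}

\begin{theorem}\label{thm:dichotomy}
The following are equivalent.
\begin{enumerate}
\item $(k-2)(n-k-2)\le4$.
\item Every point of $\Gr(k,n)_{>0}$ is balanced.
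\item Every point of $\Gr(k,n)_{>0}$ is zero-free.
\end{enumerate}
\end{theorem}

The list in (1) includes $\Gr(3,9)$ and $\Gr(4,8)$, which have infinite cluster type.

\subsection{Positroid varieties}
Let $\Pi_f$ be a positroid variety, with Grassmann necklace $(I_1,\ldots,I_n)$ and totally positive part $\Pi_{f,>0}$. The \defn{canonical basis matroids} of a point $X$ are the sets $\cM_{X,d}=\{T\in B(d\omega_k)\mid H(T)(X)\ne0\}$. Let $B_f(d\omega_k)$ be the cyclic Demazure crystal. Lam \cite[Section 5]{Lam} proved that the $H(T)$ with $T\in B_f(d\omega_k)$ are linearly independent on $\Pi_f$ and positive on $\Pi_{f,>0}$, while the others vanish on $\Pi_f$.

We define balanced points of $\Pi_{f,>0}$ as before, using tangent vectors to the cone over $\Pi_{f,>0}$, and using $\Delta_{I_1},\ldots,\Delta_{I_n}$ in place of the interval coordinates.

\begin{theorem}\label{thm:positroid}
The balanced points form a nonempty open subset of $\Pi_{f,>0}$. Each has a neighborhood in the complex variety $\Pi_f$ on which $\cM_{X,d}=B_f(d\omega_k)$ for all $d$ simultaneously. No point of $\Pi_{f,>0}$ on the boundary of the balanced set has such a neighborhood.
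\end{theorem}

\section{Triangular bases}\label{sec:triangular}
\subsection{Positive triangular bases}
Let $\tB=(b_{ij})$ be an $m\times r$ integer matrix whose top $r\times r$ block is skew-symmetric. The indices $i\le r$ are mutable and the others are frozen. We regard $\Z^r$ as a subgroup of $\Z^m$. Let $\Lambda$ be a skew-symmetric integral form on $\Z^m$ such that, for some integer $\kappa>0$,
\begin{equation}\label{eq:compatible}
\Lambda(g,\tB\beta)=\kappa\,g\cdot\beta\qquad(g\in\Z^m,\ \beta\in\Z^r).
\end{equation}
In particular $\tB$ is injective. The quantum torus has the $\Z[v^{\pm1}]$-basis $\{x^g\}$, with $x^gx^h=v^{\Lambda(g,h)}x^{g+h}$. The bar involution is the anti-automorphism that fixes each $x^g$ and inverts $v$. Put $x_i=x^{e_i}$, $y^\beta=x^{\tB\beta}$ and $y_i=y^{e_i}$. Let $\cN=\Z_{\ge0}^r\setminus\{0\}$, and let $|\beta|$ be the sum of the entries of $\beta$.

\begin{definition}
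A \defn{positive triangular basis} is a family $\{L_g\mid g\in\Z^m\}$ of bar-invariant elements of the quantum torus with the following properties.
\begin{enumerate}
\item[(T1)] $L_g\in x^g+\sum_{\beta\in\cN}\Z_{\ge0}[v^{\pm1}]\,x^{g+\tB\beta}$.
\item[(T2)] Each product $L_gL_h$ is a finite $\Z_{\ge0}[v^{\pm1}]$-linear combination of members of the family.
\item[(T3)] If $g_i\ge0$ for all $i\le r$, then $L_g=x^g$. If $g_i,h_i\le0$ for all $i\le r$, then $L_gL_h=v^{\Lambda(g,h)}L_{g+h}$.
\item[(T4)] $v^{-\Lambda(e_i,g)}x_iL_g\in L_{g+e_i}+\sum_{\beta\in\cN}v\Z[v]\,L_{g+e_i+\tB\beta}$ for all $i$ and $g$.
\end{enumerate}
It is \defn{common} if the same elements, reindexed, have these properties in every quantum seed obtained by mutation. We call $g$ the \defn{degree} of $L_g$, and write $H_g$ for the specialization of $L_g$ at $v=1$.
\end{definition}

A common basis contains all cluster monomials. We rely on the following result of Qin, Kang--Kashiwara--Kim--Oh and Kashiwara--Kim.

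\begin{theorem}[\cite{Qin1,KKKO,KK,Qin2}]\label{thm:known}
For a unipotent cell of a symmetric Kac--Moody group, the dual canonical basis, localized at the frozen variables and rescaled by powers of $v$, is a common positive triangular basis. In the seed of a reduced word, the degree is a linear function of the Lusztig datum.
\end{theorem}

Here (T2) is Lusztig's positivity theorem \cite{Lus}. Property (T3) says that the basis contains the cluster monomials of the given seed and of the seed reached by a reddening sequence. The positivity in (T1) follows from these two on multiplying by a large monomial. To obtain our convention from Qin's, replace $(v,\Lambda)$ by $(v^{-1},-\Lambda)$.

\subsection{Length functions}
Fix a positive triangular basis. We assume $r\ge1$, as otherwise all $H_g$ are monomials. For $p\in\C^m$, write $H_g(p)$ for the value at $x_i=e^{p_i}$. Thus $\R^m$ is the totally positive part. The letters $C,c$ denote positive constants that may change from line to line.

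Put $\lambda_g=\log H_g$ on $\R^m$. By (T1), this function is convex and $\lambda_g(p)\ge g\cdot p$. By (T1) and (T2), the product $H_gH_h$ is $H_{g+h}$ plus a nonnegative combination of the $H_{g+h+\tB\beta}$, $\beta\in\cN$. Hence $\lambda_{g+h}\le\lambda_g+\lambda_h$. Applying this with $h=\pm e_i$ gives
\begin{equation}\label{eq:lip}
|\lambda_g(p)-\lambda_h(p)|\le C\|g-h\|,
\end{equation}
uniformly for $p$ in a compact set. For $g\in\R^m$, let $[g]$ be a nearest lattice point. By subadditivity and \eqref{eq:lip}, the \defn{length function}
$$
\ell_g(p)=\lim_{N\to\infty}\lambda_{[Ng]}(p)/N
$$
exists. It is continuous in $(g,p)$, convex in each of $g$ and $p$, positively homogeneous in $g$, and satisfies \eqref{eq:lip}.

We call $p\in\R^m$ \defn{zero-free} if no $H_g$ has a zero on some neighborhood of $p$ in $\C^m$ that is independent of $g$. We call $p$ \defn{balanced} if there is no $u\ne0$ with $u\cdot\nabla\lambda_g(p)\ge0$ for all $g$. Let $\cE$ be the set of balanced points.

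\begin{theorem}\label{thm:general}
For any positive triangular basis, the following hold.
\begin{enumerate}
\item The set $\cE$ is open and nonempty.
\item Every $p\in\cE$ is zero-free. On some neighborhood of $p$ in $\C^m$, all $\lambda_g$ and $\ell_g$ extend holomorphically, and $|\lambda_g-\ell_g|\le C$ with $C$ independent of $g\in\Z^m$.
\item No boundary point of $\cE$ is zero-free.
\end{enumerate}
\end{theorem}

For a seed $t$, let $C_t\subset\R^m$ be the cone spanned by the degrees of its cluster monomials, with the frozen variables inverted.

\begin{theorem}\label{thm:tamewild}
Suppose that the basis is common.
\begin{enumerate}
\item If the mutable part of the quiver is connected and $\bigcup_tC_t$ is dense, then $\cE=\R^m$.
\item If some seed has $|b_{ij}|\ge3$ for two mutable indices, then some point of $\R^m$ is not zero-free.
\end{enumerate}
\end{theorem}

\begin{example}
For the Kronecker quiver, with frozen variables set to $1$, put $z=(1+x_1^2+x_2^2)/(x_1x_2)=2\cosh\ell$. The basis elements other than cluster monomials are the Chebyshev polynomials $\sinh((N+1)\ell)/\sinh\ell$ \cite{Lampe}. Their zeros are dense in $\{-2\le z\le2\}$, while $z>2$ on the positive part. Their logarithms exceed $N\ell$ by an amount that increases to $-\log(1-e^{-2\ell})$. So the constant in Theorem \ref{thm:general}(2) must depend on the point.
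\end{example}

The following standard estimate will be used twice.

\begin{lemma}\label{lem:BC}
If $p$ is zero-free, then on some complex ball about $p$ all $\lambda_g$ and $\ell_g$ extend holomorphically, with absolute value at most $C\|g\|$.
\end{lemma}
\begin{proof}
On a ball without zeros, ${\rm Re}\,\lambda_g(z)\le\lambda_g({\rm Re}\,z)\le C\|g\|$, and also $|\lambda_g(p)|\le C\|g\|$. Apply the Borel--Carath\'eodory inequality on a smaller ball, and then Vitali's theorem.
\end{proof}

We prove Theorems \ref{thm:general} and \ref{thm:tamewild} in Sections \ref{sec:stable}--\ref{sec:tamewild}. First we deduce the results of Section \ref{sec:results} from them.

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:dichotomy}}
The locus in $\Gr(k,n)$ where the interval coordinates are nonzero is a unipotent cell. Its cluster structure is Scott's \cite{Sco}, with one interval coordinate $D$ set to $1$ \cite{GLS}. The functions $H(T)/D^d$ form its dual canonical basis before localization. Adjoin $D^{\pm1}$ as a central frozen variable, and multiply each cluster variable by the power of $D$ that homogenizes it. This does not affect \eqref{eq:compatible} or (T1)--(T4). By Theorem \ref{thm:known}, we obtain a common positive triangular basis for Scott's seeds, in which the $H_g$ are the products of the $H(T)$ with Laurent monomials in the interval coordinates.

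The logarithms of a cluster identify the cone over $\Gr(k,n)_{>0}$ with $\R^m$, and are holomorphic coordinates near it. So the two definitions of balanced agree, and so do the two definitions of zero-free. Replacing $T$ by $NT$ multiplies the Gelfand--Tsetlin pattern by $N$, hence also the Lusztig data, and hence the degree. Theorem \ref{thm:main} now follows from Theorem \ref{thm:general}, once we check that $X_0$ is balanced.

The rotation $\chi$ fixes each positive lift of $X_0$. It has distinct eigenvalues on $\C^n$, so it fixes no nonzero vector in the tangent space ${\rm Hom}(X_0,\C^n/X_0)$. Let $u$ be a tangent vector at the lift with $u(\Delta_I)\ge0$ for all $I$, and with equality for cyclic intervals. The sum $\bar u$ of the $n$ rotations of $u$ is invariant, hence radial. It annihilates $D$, so $\bar u=0$. Since $\bar u(\Delta_I)$ is a sum of nonnegative terms including $u(\Delta_I)$, we get $u=0$. This proves Theorem \ref{thm:main}.

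By \cite[Proposition 12.11]{FST}, the quiver of $\Gr(k,n)$ has a finite mutation class exactly when $(k-2)(n-k-2)\le4$. It is then of Dynkin type, or of type $E_7^{(1,1)}$ or $E_8^{(1,1)}$, and $\bigcup_tC_t$ is dense by \cite[Corollary 1.2]{PY}. In an infinite mutation class the entries $|b_{ij}|$ are unbounded. Theorem \ref{thm:dichotomy} therefore follows from Theorems \ref{thm:general}(2) and \ref{thm:tamewild}. \qed

\subsection{Proof of Theorem \ref{thm:positroid}}
Choose a reduced plabic graph for $f$, labeled so that its boundary faces carry the Grassmann necklace. It extends to a reduced plabic graph for the top cell \cite{OPS}. This gives a seed of the Grassmannian and index sets $J_0\subset J$, for the interior faces and for all faces of the first graph. The columns of $\tB$ in $J_0$ are supported on $J$. By \cite{GL}, the $x_j$ for $j\in J$, with $J\setminus J_0$ frozen, restrict to a seed whose cluster algebra is the coordinate ring of the cone over the open positroid variety. They identify the cone over $\Pi_{f,>0}$ with $\R_{>0}^J$.

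Let $\Sigma$ be the set of $g\in\Z^J$ such that $H_g\in R(k,n)$ and all $\beta$ occurring in (T1) are supported on $J_0$. By positivity, a product of basis elements indexed by $\Sigma$ expands in basis elements indexed by $\Sigma$. In particular $\Sigma$ is a semigroup. It contains $e_j$ for $j\in J$, and the degrees of all cluster variables produced by mutating in $J_0$. The quiver on $J_0$ has a reddening sequence, since this property passes to full subquivers \cite{Mul}. So $\Sigma$ contains a vector congruent to $-e_i$ modulo $\Z^{J\setminus J_0}$ for each $i\in J_0$. Thus $\Sigma+\Z^{J\setminus J_0}=\Z^J$.

For $g\in\Sigma$ and $j\in J\setminus J_0$, the element $v^{-\Lambda(e_j,g)}x_jL_g$ is bar-invariant by \eqref{eq:compatible}, so it equals $L_{g+e_j}$ by (T4). Multiplying by Laurent monomials in these $x_j$ therefore extends $\{L_g\mid g\in\Sigma\}$ to a family indexed by $\Z^J$. This family inherits (T1), (T2) and (T4). It satisfies (T3) because it contains the cluster monomials of the smaller cluster algebra.

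Each $H_g$ with $g\in\Sigma$ is an $H(T)$ that is nonzero on $\Pi_f$. Conversely, let $H(T)$ be nonzero on $\Pi_f$. It lies in the cluster algebra, so for some monomial $P$ in the $\Delta_{I_a}$, the product $PH(T)$ agrees on $\Pi_f$ with a linear combination of the $H_g$, $g\in\Sigma$. By a theorem of Kimura \cite[Section 6]{Kim}, on a Schubert variety $X_I$ the product of the extremal coordinate $\Delta_I$ with a nonzero basis element is again a basis element. The basis is invariant under $\chi$ \cite[Theorem 2.1]{Lam}, so the same holds for each of the rotated Schubert varieties whose intersection is $\Pi_f$. Hence $PH(T)$ agrees on $\Pi_f$ with a single basis element. By linear independence, this is one of the $H_g$ with $g\in\Sigma$.

Up to Laurent monomials in the $\Delta_{I_a}$, the nonzero restrictions of the $H(T)$ are thus exactly the elements of a positive triangular basis at $v=1$. Now apply Theorem \ref{thm:general}. \qed

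\section{Stable structure constants}\label{sec:stable}
\subsection{Chambers}
A \defn{chamber} is a function $\theta:\cN\to\{\pm1\}$ such that for every $s$ there is $h\in\R^r$ with $\theta(\beta)\,h\cdot\beta>0$ whenever $|\beta|\le s$. The chambers form a compact subset $\Theta$ of $\{\pm1\}^{\cN}$. Each of the sets $\theta^{-1}(\pm1)$ is closed under addition. A vector $g\in\R^m$ defines a chamber $\theta_g$, with $\theta_g(\beta)=1$ exactly when $g\cdot\beta\ge0$. Given $\theta$, we call $g\in\Z^m$ \defn{$s$-deep} if
$$
\theta(\beta)\,g\cdot\beta\ge s^3\qquad\text{for all $\beta\in\cN$ with $|\beta|\le s$.}
$$
From now on, all constants are independent of $\theta$.

\begin{lemma}\label{lem:deep}
For each $\theta$ and $s\ge1$ there is $h_s\in\Z^r$ with $\|h_s\|\le Cs^{r+2}$ and $\theta(\beta)\,h_s\cdot\beta\ge3s^3$ for all $\beta\in\cN$ with $|\beta|\le s$.
\end{lemma}
\begin{proof}
The inequalities $\theta(\beta)\,h\cdot\beta\ge1$ for $|\beta|\le s$ define a nonempty polyhedron inside an orthant. Choose a vertex and clear its denominator using Cramer's rule. This gives an integer point of the polyhedron with entries $O(s^{r-1})$. Multiply it by $3s^3$.
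\end{proof}

\subsection{Straightening the basis}
We complete the Laurent polynomial ring, and the quantum torus, by allowing finite sums of products of a monomial $x^g$ with a power series in $y_1,\ldots,y_r$. We allow rational coefficients.

\begin{proposition}\label{prop:straight}
For each chamber $\theta$ there is a continuous automorphism $\iota_\theta$ of the completed Laurent polynomial ring with the following properties.
\begin{enumerate}
\item Each $x^{-g}\iota_\theta^{\pm1}(x^g)$ is a power series in $y$ with constant term $1$. Its coefficient of $y^\beta$ depends only on the $\theta(\beta')$ with $|\beta'|\le|\beta|$, and it vanishes if $\theta(\beta)=1$.
\item The form $d\log x_1\wedge\cdots\wedge d\log x_m$ is preserved by $\iota_\theta$.
\item There is a constant $A$ such that, if $\theta(\beta)\,g\cdot\beta\ge As^2$ for all $\beta\in\cN$ with $|\beta|\le s$, then
$$
\iota_\theta(H_g)=x^g\,(1+\text{terms of degree greater than $s$ in $y$}).
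$$
\end{enumerate}
\end{proposition}
\begin{proof}
By (T3), there is an automorphism $\sigma$ of the completed quantum torus with $\sigma(x^g)=L_g$ whenever the mutable coordinates of $g$ are nonpositive. It commutes with the bar involution, and multiplies each $x^g$ by a series with constant term $1$. Hence $\log\sigma$ lies in the pronilpotent Lie algebra $\prod_{\beta\in\cN}\mathfrak d_\beta$. Here $\mathfrak d_\beta$ is the space of derivations, defined over $\Q[v^{\pm1}]$ and commuting with the bar involution, that raise exponents by $\tB\beta$. This Lie algebra is the sum of the two complementary subalgebras on which $\theta=-1$ and $\theta=1$. By induction on $|\beta|$, there is a unique factorization $\sigma=\sigma_-\sigma_+$ with factors in the corresponding subgroups. Let $\iota_\theta$ be the specialization of $\sigma_-^{-1}$ at $v=1$. Then (1) holds.

Suppose that an element of $\mathfrak d_\beta$ sends $x^g$ to $c(g)x^{g+\tB\beta}$. The Leibniz rule gives
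$$
c(g+h)=c(g)v^{-\kappa h\cdot\beta}+c(h)v^{\kappa g\cdot\beta}.
$$
By symmetry in $g$ and $h$, we get $c(g)=a(v)(v^{\kappa g\cdot\beta}-v^{-\kappa g\cdot\beta})$ for some $a(v)\in\Q(v)$. At $v=1$ the derivation is a multiple of $y^\beta\sum_i\beta_ix_i\partial/\partial x_i$. This preserves the form in (2), because $\tB\beta\cdot\beta=0$. So (2) holds.

The same formula shows that over $\Q(v)$ the derivation is a multiple of ${\rm ad}(y^\beta)$. So $\sigma_\pm$ is conjugation $z\mapsto U_\pm zU_\pm^{-1}$ by a series $U_\pm\in1+\prod_{\theta(\beta)=\pm1}\Q(v)y^\beta$, and $\sigma$ is conjugation by $U=U_-U_+$.

Call a series $\sum u_\beta y^\beta$ with $u_0=1$ \emph{$K$-bounded} if each $u_\beta$ has order at least $-K|\beta|^2$ at $v=0$. Take $K$ so large that $|\Lambda(\tB\beta,\tB\beta')|\le K|\beta||\beta'|$. Then the $K$-bounded series form a group. To bound the coefficient $u_\beta$ of $U$, choose $i$ with $\beta_i>0$ and compare coefficients in $Ux^{-e_i}=L_{-e_i}U$. This expresses $(v^{\kappa\beta_i}-v^{-\kappa\beta_i})u_\beta$ as a combination of the $u_{\beta'}$ with $|\beta'|<|\beta|$, with coefficients of order at least $-C|\beta|$. By induction, $U$ is $K$-bounded once $K\ge C$. At most one of $U_-,U_+$ has a term in any given $y^\beta$ with $\beta\ne0$. So a second induction, using $U=U_-U_+$, shows that $U_-$ and $U_+$ are $K$-bounded.

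Write $g=g^++g^-$, where $g^+=\sum_{i\le r}\max(g_i,0)e_i$, and put $M_g=v^{-\Lambda(g^+,g^-)}x^{g^+}L_{g^-}$. Since $\Lambda(e_i,\tB\beta)\ge0$, repeated use of (T4) gives $M_g\in L_g+\sum_\beta v\Z[v]L_{g+\tB\beta}$. Inverting in the completion,
\begin{equation}\label{eq:LM}
L_g\in M_g+\sum_{\beta\in\cN}v\Z[v]\,M_{g+\tB\beta}.
\end{equation}
On the other hand, $L_{g^-}=\sigma(x^{g^-})$, so
$$
\sigma_-^{-1}(M_g)=v^{-\Lambda(g^+,g^-)}\,U_-^{-1}\,x^{g^+}\,U\,x^{g^-}\,U_+^{-1}.
$$
Choose the terms $y^\alpha$, $y^\beta$, $y^\gamma$ from the three series, in this order. By \eqref{eq:compatible}, the resulting coefficient of $x^{g+\tB(\alpha+\beta+\gamma)}$ has order at least
$$
\kappa\Big(-g\cdot\alpha+\sum_{i\le r}|g_i|\beta_i+g\cdot\gamma\Big)-K|\alpha+\beta+\gamma|^2.
$$
Here $\alpha=0$ or $\theta(\alpha)=-1$, and $\gamma=0$ or $\theta(\gamma)=1$. Suppose that $g$ is as in (3) and $0<|\alpha+\beta+\gamma|\le s$. Then the three summands in the parentheses are nonnegative, and one is at least $As^2$. So the order is positive if $A$ is large. After increasing $A$, the same applies with $g$ replaced by any $g+\tB\beta'$ with $|\beta'|\le s$.

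By \eqref{eq:LM}, the coefficient of $x^{g+\tB\beta}$ in $\sigma_-^{-1}(L_g)$ therefore has positive order for $0<|\beta|\le s$. It is also a bar-invariant Laurent polynomial in $v$, so it is zero.
\end{proof}

Define numbers $a_h^\theta(\beta)$ by
$$
\iota_\theta(H_h)=\sum_{\beta\in\Z_{\ge0}^r}a_h^\theta(\beta)\,x^{h+\tB\beta}.
$$
Then $a_h^\theta(0)=1$, and each $a^\theta_h(\beta)$ is a locally constant function of $\theta$.

\begin{cor}\label{cor:stable}
Fix $h$, and let $s$ be sufficiently large. If $g$ is within distance $s$ of an $s$-deep point and $|\beta|\le s$, then the coefficient of $H_{g+h+\tB\beta}$ in $H_hH_g$ is $a_h^\theta(\beta)$. In particular all $a_h^\theta(\beta)$ are nonnegative, and for such $g$ and all $p\in\R^m$,
\begin{equation}\label{eq:super}
H_h(p)H_g(p)\ge\sum_{|\beta|\le s}a_h^\theta(\beta)\,H_{g+h+\tB\beta}(p).
\end{equation}
\end{cor}
\begin{proof}
For large $s$ we have $s^3-O(s^2)\ge As^2$. So Proposition \ref{prop:straight}(3) applies to $g$ and to each $g+h+\tB\beta$ with $|\beta|\le s$. Apply $\iota_\theta$ to the expansion of $H_hH_g$ and compare terms of degree at most $s$ in $y$. The remaining assertions follow from (T2) and Lemma \ref{lem:deep}.
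\end{proof}

\section{The zero-free region}\label{sec:zerofree}
\subsection{Proof of Theorem \ref{thm:general}(1)}
Let $p_0\in\cE$. By compactness of the unit sphere, there is a finite set $\cV\subset\Z^m$ such that
\begin{equation}\label{eq:span}
\min_{h\in\cV}\,u\cdot\nabla\lambda_h(p)\le-c\|u\|\qquad\text{for all }u\in\R^m
\end{equation}
at $p=p_0$. This persists near $p_0$ with a smaller $c$, so $\cE$ is open. Since $\tB$ is injective, there are points where all $y_i$ are as small as we like. There $\nabla\lambda_{\pm e_i}$ is close to $\pm e_i$, so these points are balanced. \qed

\subsection{Coordinates attached to a chamber}
For $\xi\in\R^m$, let
$$
S_h^\theta(\xi)=\sum_\beta a_h^\theta(\beta)\,e^{(h+\tB\beta)\cdot\xi}\in(0,\infty].
$$
Suppose that these sums are finite for all $h$, and put $\Psi_\theta(\xi)=(\log S_{e_i}^\theta(\xi))_{i=1}^m$. Then $H_h\mapsto S_h^\theta(\xi)$ defines a ring homomorphism on the span of the basis. Each $H_h$ becomes a polynomial in the $x_i$ after multiplication by a monomial, so
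\begin{equation}\label{eq:Psi}
S_h^\theta(\xi)=H_h(\Psi_\theta(\xi))\qquad\text{for all }h.
\end{equation}

\begin{proposition}\label{prop:Phi}
For $\theta\in\Theta$ and $p\in\cE$, there is a unique $\xi=\Phi_\theta(p)\in\R^m$ such that $S_h^\theta(\xi)\le H_h(p)$ for all $h$. Equality holds for all $h$, and $\Phi$ is continuous on $\Theta\times\cE$.
\end{proposition}
\begin{proof}
The box $h_s+\{0,\ldots,s-1\}^m$ consists of $s$-deep points. For $u\in\Z^m$, let $\xi_s(u)$ be the average of $\lambda_{g+u}(p)-\lambda_g(p)$ over $g$ in this box. By \eqref{eq:lip}, we have $|\xi_s(u)|\le C\|u\|$, and $\xi_s(u+u')-\xi_s(u)-\xi_s(u')=O(1/s)$ for fixed $u,u'$. So along a subsequence $\xi_s(u)\to u\cdot\xi$ for some $\xi\in\R^m$. Divide \eqref{eq:super} by $H_g(p)$, average over the box, and apply Jensen's inequality. Letting $s\to\infty$ gives $S_h^\theta(\xi)\le H_h(p)$.

For any solution $\xi$, the point $p'=\Psi_\theta(\xi)$ satisfies $\lambda_h(p')\le\lambda_h(p)$ for all $h$. By convexity, $(p-p')\cdot\nabla\lambda_h(p)\ge0$ for all $h$. Since $p$ is balanced, $p'=p$, and equality holds. The midpoint of two solutions $\xi,\xi'$ is a solution, so each $S^\theta_h$ has the same value at all three points. As $S^\theta_h$ is a sum of convex functions, one of which is $e^{h\cdot\xi}$, we get $h\cdot\xi=h\cdot\xi'$. So $\xi=\xi'$.

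The inequalities $\pm\xi_i\le\lambda_{\pm e_i}(p)$ show that $\Phi$ is locally bounded. Its graph is closed by Fatou's lemma and uniqueness. So it is continuous.
\end{proof}

\begin{lemma}\label{lem:uniform}
Let $K\subset\cE$ be a closed ball centered at $p_0$, and put $\xi_\theta=\Phi_\theta(p_0)$. There are $\delta>0$ and a complex ball $V$ about $p_0$ such that the following hold for every $\theta$.
\begin{enumerate}
\item $\Phi_\theta(K)$ contains the open real ball of radius $\delta$ about $\xi_\theta$.
\item $\Phi_\theta$ extends holomorphically to $V$, with values within $\delta/2$ of $\xi_\theta$. Its derivative $D\Phi_\theta$ is uniformly bounded, has determinant $1$, and is continuous in $\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $\Phi_\theta$ is injective, with left inverse $\Psi_\theta$. By compactness, $\|\Phi_\theta(p)-\xi_\theta\|$ has a positive minimum $\delta$ on $\Theta\times\partial K$. By invariance of domain, the image of the interior of $K$ is open, and its boundary lies in $\Phi_\theta(\partial K)$. This gives (1).

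On the complex ball of radius $\delta$ about $\xi_\theta$, the series $S^\theta_h$ therefore converges absolutely, and
\begin{equation}\label{eq:Sbound}
|S_h^\theta(\xi)|\le S_h^\theta({\rm Re}\,\xi)\le\max_KH_h.
\end{equation}
Also $\Psi_\theta(\xi_\theta)=p_0$. By Cauchy's estimates, $\Psi_\theta$ is holomorphic and uniformly bounded on a smaller ball whose radius is independent of $\theta$. Its Jacobian is $1$ by Proposition \ref{prop:straight}(2). So the inverse function theorem applies uniformly in $\theta$. The local inverse is real at real points, and agrees there with $\Phi_\theta$ by (1). Continuity in $\theta$ follows from Proposition \ref{prop:Phi} and Vitali's theorem.
\end{proof}

\subsection{A Harnack inequality}
Shrink $V$ so that its real points lie in $K$ and satisfy \eqref{eq:span}. Enlarge $\cV$ so that it contains all $\pm e_i$. Fix $\theta$ and a real point $p\in V$, and put
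$$
\xi=\Phi_\theta(p),\qquad\rho(g)=\lambda_g(p)-g\cdot\xi.
$$
We have $\rho(0)=0$, and $\rho\ge0$ because $H_g(p)=S_g^\theta(\xi)\ge e^{g\cdot\xi}$. The constants below do not depend on $p$.

\begin{lemma}\label{lem:harnack}
If $g$ and $g'$ are $s$-deep and $\|g-g'\|=1$, then $|\rho(g)-\rho(g')|\le Ce^{-cs}$.
\end{lemma}
\begin{proof}
By \eqref{eq:lip} we may assume that $s$ is large. For $h\in\cV$, define a probability distribution on $\Z^m$ by
$$
\pi_h(u)=a_h^\theta(\beta)\,e^{u\cdot\xi}/H_h(p)\qquad\text{for }u=h+\tB\beta.
$$
We need three properties of these distributions. First, $\sum_u\pi_h(u)e^{c\|u\|}\le C$ by \eqref{eq:Sbound}. Second, $\pi_h(h)\ge c$. Third, the mean of $\pi_h$ is $\mu_h=D\Psi_\theta(\xi)^T\nabla\lambda_h(p)$ by \eqref{eq:Psi}. So by \eqref{eq:span} and Lemma \ref{lem:uniform}(2), for each $w$ there is $h\in\cV$ with $\mu_h\cdot w\le-c\|w\|$.

Let $R=c_0s$, where $0<c_0<1$ is so small that $h\in\cV$ and $\|h+\tB\beta\|\le2R$ imply $|\beta|\le s$. Then \eqref{eq:super} gives
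\begin{equation}\label{eq:mart}
e^{\rho(g+w)}\ge\sum_{\|w+u\|\le R}\pi_h(u)\,e^{\rho(g+w+u)}\qquad(\|w\|\le R,\ h\in\cV).
\end{equation}

Start a Markov chain at $g'-g$, and stop it when it reaches $0$ or leaves the ball of radius $R$. At a point $w$ it takes a step with distribution $\pi_h$, where $h$ is chosen as follows for a constant $R_0$. If $\|w\|\ge R_0$, choose $h$ with $\mu_h\cdot w\le-c\|w\|$. If $0<\|w\|<R_0$, choose $h=\pm e_i$ with $h\cdot w<0$.

The change $\|w+u\|-\|w\|$ has absolute value at most $\|u\|$, and is at most $u\cdot w/\|w\|+\|u\|^2/(2\|w\|)$. Choose $R_0$ large and then $\epsilon$ small. By the first property, the expected change of $e^{\epsilon\|w\|}$ in one step is then at most $-c$ if $\|w\|\ge R_0$, and at most $C$ otherwise. By the second property, from any point with $\|w\|<R_0$ the chain runs straight to $0$, in at most $mR_0$ steps, with probability at least $c$. So the expected number of steps taken from such points is bounded, independently of $s$. It follows that the chain stops almost surely, and that the expected final value of $e^{\epsilon\|w\|}$ is at most $C$. Hence it stops at $0$ with probability at least $1-Ce^{-\epsilon R}$.

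By \eqref{eq:mart}, the quantity $e^{\rho(g+w)}$, replaced by $0$ outside the ball, is a nonnegative supermartingale. Therefore $e^{\rho(g')}\ge(1-Ce^{-\epsilon R})e^{\rho(g)}$. Exchanging $g$ and $g'$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}(2)}
Let $g\in\R^m$ and take $\theta=\theta_g$. With $h_s$ as in Lemma \ref{lem:deep} and $S$ large, consider the polygonal path with vertices
$$
0,\ h_1,\ h_2,\ \ldots,\ h_S,\ g+h_S,\ \ldots,\ g+h_2,\ g+h_1,\ g.
$$
Follow it by a path of unit lattice steps from $0$ to $[g]$ that stays within $2$ of it in each coordinate. Since $\theta(\beta)\,g\cdot\beta\ge0$, the lattice points along the edge $[h_s,h_{s+1}]$ and along its translate by $g$ are $s$-deep. These edges take $O(s^{r+2})$ steps. The middle edge takes $O(1+\|g\|)$ steps, through $S$-deep points. The first and last edges have bounded length. By \eqref{eq:lip} and Lemma \ref{lem:harnack},
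$$
\rho([g])\le C+C\sum_{s\ge1}s^{r+2}e^{-cs}+C(1+\|g\|)e^{-cS}.
$$
Let $S\to\infty$. Since $p_0\in\cE$ was arbitrary, we obtain
\begin{equation}\label{eq:real}
0\le\lambda_{[g]}(p)-[g]\cdot\Phi_{\theta_g}(p)\le C
\end{equation}
for all $g$, uniformly for $p$ in any compact subset of $\cE$. Applying this to $Ng$ gives
\begin{equation}\label{eq:length}
\ell_g(p)=g\cdot\Phi_{\theta_g}(p)\qquad(g\in\R^m,\ p\in\cE).
\end{equation}
So $\ell_g$ extends holomorphically to $V$.

Now let $g\in\Z^m$ and $\theta=\theta_g$, and put $F(\xi)=e^{-g\cdot\xi}S_g^\theta(\xi)$. By \eqref{eq:real} on $K$ and Lemma \ref{lem:uniform}(1), we have $1\le F\le C$ on the real ball of radius $\delta$ about $\xi_\theta$. The coefficients of $F$ are nonnegative, so $|F|\le C$ on the complex ball. By Cauchy's estimates, ${\rm Re}\,F\ge1/2$ on a smaller ball whose radius is independent of $g$. Shrink $V$ so that every $\Phi_\theta$ maps it into this smaller ball. By analytic continuation from the real points,
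$$
H_g=e^{\ell_g}\cdot(F\circ\Phi_\theta)\qquad\text{on }V.
$$
Thus $H_g$ has no zero on $V$, and $|\lambda_g-\ell_g|\le C$ there. \qed

\subsection{Proof of Theorem \ref{thm:general}(3)}
For a zero-free point $p$, define $\Gamma_p:\R^m\to\R^m$ by $\Gamma_p(g)=\nabla\ell_g(p)$. By Lemma \ref{lem:BC}, it is continuous in $(p,g)$, and $\Gamma_p(g)=\lim\nabla\lambda_{[Ng]}(p)/N$.

\begin{lemma}\label{lem:Gamma}
For $p\in\cE$, the map $\Gamma_p$ is a volume-preserving homeomorphism.
\end{lemma}
\begin{proof}
We have $\ell_h(p)\ge h\cdot\Phi_\theta(p)$ for all $h$ and $\theta$. So by \eqref{eq:length}, the vector $\Phi_{\theta_g}(p)$ is a subgradient of $h\mapsto\ell_h(p)$ at $g$. Integrating along a segment and differentiating in $p$ gives
$$
\Gamma_p(g+h)-\Gamma_p(g)=\int_0^1D\Phi_{\theta_{g+\tau h}}(p)^Th\,d\tau.
$$
Thus $\Gamma_p$ is Lipschitz. Almost every $g$ satisfies $g\cdot\beta\ne0$ for all $\beta\in\cN$. At such a point $g\mapsto\theta_g$ is continuous, so $\Gamma_p$ is differentiable with Jacobian $1$.

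Suppose that $\Gamma_p(g)=\Gamma_p(h)$, and let $\theta=\theta_g$. At $\Phi_\theta(p)$, the gradient of $\ell_h\circ\Psi_\theta$ then equals that of $\ell_g\circ\Psi_\theta$, which is $g$. It is also the limit of the gradients of $N^{-1}\log S^\theta_{[Nh]}$, so it lies in $h+\tB\R_{\ge0}^r$. By symmetry $h\in g+\tB\R_{\ge0}^r$ as well, so $g=h$. By invariance of domain, $\Gamma_p$ is a homeomorphism onto an open cone containing $0$, which must be $\R^m$. It preserves volume by the area formula.
\end{proof}

Suppose that a boundary point $p_*$ of $\cE$ is zero-free. Letting $p\to p_*$ within $\cE$, Lemma \ref{lem:Gamma} and Fatou's lemma show that $\Omega=\{g\mid\|\Gamma_{p_*}(g)\|<1\}$ has finite volume.

Let $\|g\|,\|h\|\le2$. On a fixed real ball about $p_*$, the function $\ell_g-\ell_h$ is $O(\|g-h\|)$, and its derivatives of order $m$ are bounded by Lemma \ref{lem:BC}. Note that $m\ge2$ by \eqref{eq:compatible}. The Landau--Kolmogorov interpolation inequality gives
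$$
\|\Gamma_{p_*}(g)-\Gamma_{p_*}(h)\|\le C\|g-h\|^{1-1/m}.
$$
Suppose that $\Gamma_{p_*}(g)=0$ for a unit vector $g$. By homogeneity, $\Omega$ then contains all $\tau g+w$ with $\tau\ge1$, $w\perp g$ and $\|w\|\le c\tau^{-1/(m-1)}$. This set has infinite volume, which is impossible.

Therefore $\|\Gamma_p(g)\|\ge c\|g\|$ for all $p$ near $p_*$. By compactness, surjectivity of $\Gamma_p$ passes to the limit $p\to p_*$. So the gradients $\nabla\lambda_g(p_*)$ lie in no closed half-space through the origin, and $p_*\in\cE$. This contradicts the openness of $\cE$. \qed

\section{Tame and wild types}\label{sec:tamewild}
\subsection{Proof of Theorem \ref{thm:tamewild}(1)}
The first lemma reflects the vanishing of the $E$-invariant of a cluster monomial \cite{DWZ}. We include a short proof.

\begin{lemma}\label{lem:rigid}
If $H_h$ is a cluster monomial containing the term $x^{h+\tB\beta}$, then $h\cdot\beta\le0$.
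\end{lemma}
\begin{proof}
Fix a seed $t$, and let $s$ bound the degrees in $y$ of its cluster variables. Let $h$ be an interior lattice point of $C_t$ with $h\cdot\beta\ne0$ for all $\beta\in\cN$ with $|\beta|\le s$. Apply Proposition \ref{prop:straight}(3) to $H_{Nh}=H_h^N$, with $\theta=\theta_h$ and $N$ large. It follows that $H_h$ agrees with $\iota_\theta^{-1}(x^h)$ through degree $s$. Every $\beta$ occurring in a cluster variable of $t$ occurs in $H_h$, so $h\cdot\beta\le0$ by Proposition \ref{prop:straight}(1). The rays through such $h$ are dense in $C_t$, so this inequality holds for all $h\in C_t$. It passes to sums of such $\beta$.
\end{proof}

\begin{lemma}\label{lem:nomin}
Under the hypotheses of Theorem \ref{thm:tamewild}(1), no $\ell_g$ with $g\ne0$ attains a minimum.
\end{lemma}
\begin{proof}
Suppose that the set $Z$ of minima of $\ell_g$ is nonempty. Then $g_i\ne0$ for some $i\le r$, since otherwise $\ell_g$ is linear and nonzero. Define $u_g$ by $u_g\cdot h=\Lambda(g,h)$. If $g$ is the degree of a cluster monomial, then $\ell_g$ is nonincreasing in the direction $u_g$ by Lemma \ref{lem:rigid}. By density, this holds for every $g$. So $Z$ contains a ray in the direction $u_g$. Along it $\log y_i$ has slope $\kappa g_i$, so $y_i$ is not constant on $Z$.

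By (T1) in every seed, $Z$ is convex in the logarithmic coordinates of every cluster. Let $W$ be the direction space of its affine hull. Mutation at $i$ is a diffeomorphism of the form $p\mapsto Jp+\log(1+y_i)e_i$, with $J$ linear and $Je_i=-e_i$. The image of $Z$ is convex. So at every relative interior point of $Z$, the differential
$$
w\mapsto Jw+\frac{y_i}{1+y_i}(\tB e_i\cdot w)\,e_i
$$
maps $W$ onto the same subspace $W'$. Since $y_i$ is not constant, comparing two points gives $e_i\in W'$. The differential sends $e_i$ to $-e_i$, so $e_i\in W$. Then $y_j$ is not constant on $Z$ for each mutable neighbor $j$ of $i$. By connectedness, $W$ contains $e_1,\ldots,e_r$. Thus $Z$ contains a nonempty bounded open subset $O$ of a slice on which the frozen coordinates are fixed.

Choose seeds $t_j$ and vectors $g^{(j)}\in C_{t_j}$ with $g^{(j)}\to g$. The degrees of a cluster form a basis of $\Z^m$ \cite{DWZ}. So for $h\in C_{t_j}$ we have $\ell_h(p)=h\cdot\phi_j(p)$, where $\phi_j$ is the logarithmic cluster of $t_j$ followed by a unimodular linear map. Each $\phi_j$ preserves the slice and its volume, because mutations do. By \eqref{eq:lip}, the sets $\phi_j(O)$ are uniformly bounded. But $g^{(j)}\cdot\phi_j$ converges uniformly on $O$ to the constant $\min\ell_g$. Since the mutable part of $g$ is nonzero, the volume of $\phi_j(O)$ tends to zero. This is a contradiction.
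\end{proof}

Let $Q_p(g)$ be the subdifferential of $\ell_g$ at $p$, for $\|g\|=1$. It is nonempty, compact, convex, and upper semicontinuous in $(p,g)$. By Lemma \ref{lem:nomin}, it never contains $0$. Set-valued maps of this kind, from the sphere to $\R^m\setminus\{0\}$, have a homotopy invariant degree that extends Brouwer's \cite{CL}. So the degree of $Q_p$ is independent of $p$. If all $y_i$ are very small at $p$, then by subadditivity $\ell_g(p')-g\cdot p'$ is uniformly small for $\|p'-p\|\le1$. Then $Q_p(g)$ is close to $g$, and the degree is $1$.

Suppose that some $p$ is not balanced, so that $u\cdot\nabla\lambda_h(p)\ge0$ for all $h$ and some $u\ne0$. The set $Q'(g)=\{\alpha\in Q_p(g)\mid u\cdot\alpha\ge0\}$ contains every limit point of the bounded sequence $\nabla\lambda_{[Ng]}(p)/N$, so it is nonempty. The straight-line homotopies from $Q_p$ to $Q'$, and from $Q'$ to the constant $u$, both avoid $0$. So $Q_p$ has degree $0$, a contradiction. \qed

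\subsection{Proof of Theorem \ref{thm:tamewild}(2)}
The conclusion does not depend on the seed, so we may assume $b_{12}=b\ge3$. The phase transition comes from the non-convex support of certain basis elements. For rank two cluster algebras, the bound \eqref{eq:support} below is a theorem of Li \cite{Li}.

For $i=1,2$, mutation at $i$ produces the variable $x_i'=x^{g^{(i)}}+x^{g^{(i)}+\tB e_i}$. The first two coordinates of $g^{(1)}$ and $g^{(2)}$ are $(-1,b)$ and $(0,-1)$. Put $g=g^{(1)}+g^{(2)}$. By \eqref{eq:compatible}, the product $(x_1')^N(x_2')^N$ is a power of $v$ times
$$
\sum_{0\le\beta_1,\beta_2\le N}v^{\kappa b\beta_2(N-\beta_1)}\begin{bmatrix}N\\\beta_1\end{bmatrix}\begin{bmatrix}N\\\beta_2\end{bmatrix}x^{Ng+\tB\beta},\qquad\beta=\beta_1e_1+\beta_2e_2.
$$
Here the Gaussian binomial with lower entry $j$ is bar-invariant, with lowest power $v^{-\kappa j(N-j)}$. By positivity, this sum dominates $L_{Ng}$ coefficientwise. So $H_{Ng}=x^{Ng}F_N(y_1,y_2)$, where the coefficients of $F_N$ sum to at most $4^N$. The coefficients of $L_{Ng}$ are bar-invariant, so $y^\beta$ can occur in $F_N$ only if
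\begin{equation}\label{eq:support}
b\,\beta_2(N-\beta_1)\le\beta_1(N-\beta_1)+\beta_2(N-\beta_2).
\end{equation}
With $a=\beta_1/N$ and $\eta=(\beta_1-\beta_2)/N$, this reads $(b-2)(a-\eta)(1-a)\le\eta(1-\eta)$. It implies that $\eta\ge0$ and $a(1-a)\le2\eta$. In particular, $\eta\ge1/9$ when $1/3\le a\le2/3$.

The term $y_1^Ny_2^N$ does occur. Indeed, $H_{Ng}$ is a Laurent polynomial in the seed mutated at $i$, so its coefficient of $x_i^{-N}$ is divisible by $(1+y_i)^N$. For $i=1$ this coefficient consists of the terms with $\beta_2=0$, so $F_N(y_1,0)=(1+y_1)^N$. For $i=2$ it consists of the terms with $\beta_1=N$, which therefore sum to $y_1^N(1+y_2)^N$.

Fix $\epsilon>0$ with $4e^4\epsilon^{1/9}<1$. Choose a line $p(\tau)$ in $\R^m$ on which $y_1=\epsilon e^\tau$ and $y_2=1/\epsilon$, so that $y^\beta=(\epsilon^\eta e^{\tau a})^N$. Regard the terms of $F_N$, divided by their sum, as a probability distribution on $\beta$. The sum is at least $\max(1,e^{\tau N})$, and $4e^{-2}<1$. So each of the following events has exponentially small probability:
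\begin{itemize}
\item $1/3\le a\le2/3$, uniformly for $|\tau|\le6$;
\item $a\ge1/3$, when $\tau=-6$;
\item $a\le2/3$, when $\tau=6$.
\end{itemize}
For large $N$ there is thus $\tau_N\in[-6,6]$ at which $a\le1/2$ has probability exactly $1/2$. There the variance of $\beta_1$ is at least $cN^2$. This variance is the second derivative of $\lambda_{Ng}(p(\tau))$. If every point of the segment $p([-6,6])$ were zero-free, then Lemma \ref{lem:BC} and compactness would bound that derivative by $CN$. So some point of the segment is not zero-free. \qed

\section{Future directions}
\subsection{Unbalanced points}
We have not excluded components of the zero-free set that contain no balanced point.

\begin{problem}
Is every zero-free point balanced? Is the balanced set connected?
\end{problem}

\subsection{The cyclically symmetric point}
Theorem \ref{thm:main} gives all the numbers $H(T)(X_0)$ up to a bounded factor, in terms of a single convex homogeneous function of the degree.

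\begin{problem}
Find a closed formula for $\ell_T(X_0)$.
\end{problem}

\subsection{Cluster variables}
The basis elements $H_{Ng}$ that produce the phase transition are not cluster monomials. Indeed, $g\cdot(e_1+e_2)=b-2>0$, so they violate the inequality of Lemma \ref{lem:rigid}.

\begin{problem}
For every $(k,n)$, does $\Gr(k,n)_{>0}$ have a complex neighborhood on which no cluster variable vanishes?
\end{problem}

\end{document}
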